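\documentclass[11pt]{amsart}

\usepackage{amssymb, latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{construction}[thm]{Construction}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\BS}{\operatorname{BS}}

\begin{document}

\subjclass{Primary 20E26. Secondary 20F10, 20H05}

\title[Two conjectures on subgroup conjugacy separability]{Two conjectures on\\ subgroup conjugacy separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group is subgroup conjugacy separable (SCS) if its finite quotients detect whether two finitely generated subgroups are conjugate. We prove two conjectures of Bogopolski and Grunewald on this property. In particular, a finitely presented SCS-group need not be conjugacy separable, and a finitely presented group which is LERF and hereditarily conjugacy separable need not be SCS. We also show that SCS passes neither to subgroups nor to overgroups of index~2, and that the conjugacy problem for subgroups can be unsolvable in a finitely presented, conjugacy separable LERF-group.
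\end{abstract}

\maketitle

\section{Introduction}

A group $G$ is {\it subgroup conjugacy separable} (SCS) if it has the following property:

\medskip
Whenever the images of two finitely generated subgroups $H_1,H_2\leqslant G$ are conjugate in every finite quotient of $G$, the subgroups themselves are conjugate in $G$.
\medskip

The same requirement for elements defines {\it conjugacy separability} (CS). With equality of subgroups in place of conjugacy, it defines {\it subgroup separability} (LERF). A group has a property {\it hereditarily} if all its subgroups of finite index have it.

F.~Grunewald and D.~Segal~\cite{GS} proved SCS for virtually polycyclic groups. O.~Bogopolski and F.~Grunewald~\cite{BG} proved it for free groups, and O.~Bogopolski and K.-U.~Bux~\cite{BB1} for orientable surface groups. S.~Chagas and P.~Zalesskii added finitely generated virtually free groups, limit groups and hyperbolic 3-manifold groups~\cite{CZ1,CZ2,CZ3}; see also~\cite{BB2}. All these groups are both LERF and hereditarily CS, so they say little about how the three properties are related. The introduction of~\cite{BG} contains two conjectures on this matter:

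\begin{enumerate}
\item[(I)] SCS implies neither CS nor LERF, and neither of these implies SCS.
\item[(II)] SCS is not equivalent to the condition that, for each finitely generated subgroup, the union of its conjugates is closed in the profinite topology.
\end{enumerate}

We know of two earlier results on (I). Using the Rips construction, Bogopolski and Bux found a hereditarily CS hyperbolic group which is not SCS~\cite[Proposition~8.7]{BB2}. The Baumslag--Solitar group $\BS(1,p)$ with $p$ prime is SCS and not LERF; as far as we know, this is due to D.~Moldavanskii (see the survey~\cite{Mol}). The next two theorems complete the proof of (I). The letter $F$ always denotes a free group of finite rank. Note that every group $\Z^n\rtimes F$ is finitely presented, torsion-free and linear over $\Z$.

\begin{thm}\label{scs_not_cs}
There is a group $\Z^2\rtimes F$ which is SCS and LERF, but not CS.
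\end{thm}

\begin{thm}\label{cs_not_scs}
There is a group $\Z^3\rtimes F$ which is LERF and hereditarily CS, but not SCS. It contains two non-conjugate cyclic subgroups whose images are conjugate in every finite quotient.
\end{thm}

Theorem~\ref{scs_not_cs} has no hereditary version: we show in Proposition~\ref{hereditary} that every hereditarily SCS group is hereditarily CS.

It is known that CS is not a commensurability invariant of finitely presented groups~\cite{MM,Min2}. The same is true of SCS, in both directions:

\begin{thm}\label{index_two}
Among finitely presented groups, SCS is inherited neither by subgroups of index $2$ nor by overgroups of index $2$.
\end{thm}

In a finitely presented group, LERF solves the membership problem, CS solves the conjugacy problem, and SCS solves the conjugacy problem for finitely generated subgroups. The first two properties together do not solve the third problem:

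\begin{thm}\label{unsolvable}
There are a group $G=\Z^4\rtimes F$, which is LERF and CS, and a subgroup $L\cong \Z^2$ of $G$ with the following properties.
\begin{enumerate}
\item[{\rm 1)}] No algorithm decides whether two given elements of $G$ generate a conjugate of $L$.
\item[{\rm 2)}] Infinitely many pairwise non-conjugate subgroups of $G$, all isomorphic to $\Z^2$, become conjugate to $L$ in every finite quotient.
\end{enumerate}
\end{thm}

We call a subgroup {\it conjugacy distinguished} if the union of its conjugates is closed in the profinite topology. Conjecture (II) holds because both implications fail:

\begin{thm}\label{distinguished}
{\rm 1)} There is a nilpotent group $\Z^3\rtimes \Z$ which is SCS and has a subgroup that is not conjugacy distinguished.

{\rm 2)} All finitely generated subgroups of $\BS(1,4)$ are conjugacy distinguished, but this group is not SCS.
\end{thm}

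Theorems~\ref{scs_not_cs}--\ref{unsolvable} rest on the following positive result. It extends the theorems on virtually polycyclic groups and on free groups quoted above, and its proof uses both.

\begin{thm}\label{tool}
Let $G=P\rtimes F$, where $P$ is virtually polycyclic.
\begin{enumerate}
\item[{\rm 1)}] Let $H_1,H_2\leqslant G$ be finitely generated and $H_1\not\leqslant P$. If $H_1$ and $H_2$ become conjugate in every finite quotient of $G$, then they are conjugate in $G$.
\item[{\rm 2)}] The same holds for two elements $g_1,g_2\in G$ with $g_1\notin P$.
\end{enumerate}
\end{thm}

For abelian $P$, this turns SCS and CS into local-global principles for two actions of one matrix group, on subgroups of $P$ and on vectors. We then separate these two principles by means of congruence and non-congruence subgroups. The translation of conjugacy in $\Z^n\rtimes F$ into an orbit problem is due to O.~Bogopolski, A.~Martino and E.~Ventura~\cite{BMV}, who used it to obtain such groups with unsolvable conjugacy problem. Their groups are of course not CS.

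Theorem~\ref{tool} is proved in Sections~2 and~3 and translated in Section~4. The examples occupy Sections~5--8. Two appendices contain the facts we need on congruence subgroups and on Baumslag--Solitar groups.

\section{Auxiliary statements}

We regard a residually finite group $R$ as a subgroup of its profinite completion $\widehat R$, and write $\overline X$ for the closure of a subset $X$ in $\widehat R$. By compactness, two subgroups become conjugate in every finite quotient of $R$ if and only if their closures are conjugate in $\widehat R$. The same holds for elements. An SCS-group is residually finite, as one sees by comparing a cyclic subgroup with the trivial one.

We use the following known results.

\begin{enumerate}
\item[(F1)] Free groups are SCS (\cite{BG}; see also~\cite[Theorem~1.1]{BB1}).
\item[(F2)] If $K\leqslant F$ is finitely generated, then $\overline K\cap F=K$ and the natural map $\widehat K\rightarrow \widehat F$ is injective. If $K\neq 1$, then $K$ has finite index in its normalizer. These are standard consequences of M.~Hall's theorem~\cite{Hall}.
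\item[(P1)] Virtually polycyclic groups are SCS~\cite{GS}.
\item[(P2)] In a virtually polycyclic group, the product $XY$ of any two subgroups is closed in the profinite topology~\cite{LW}. In particular, every subgroup is closed.
\end{enumerate}

Both classes of groups are closed under passing to subgroups, so (F1) and (P1) hold hereditarily.

The next lemma is an analogue of A.~Minasyan's description of centralizers in completions of hereditarily CS groups~\cite{Min1}. For normalizers in virtually polycyclic and in free groups, its conclusion is known~\cite{RSZ,RZ}.

\begin{lem}\label{density}
Let $R$ be hereditarily SCS and let $X,Y\leqslant R$ be finitely generated. If $x\in \widehat R$ satisfies $x\overline Yx^{-1}=\overline X$, then $x$ lies in the closure of the set
$$\{y\in R\,|\, yYy^{-1}=X\}.$$
\end{lem}

{\it Proof.} Let $N$ be a normal subgroup of finite index in $R$. We must find an element of this set in $\overline Nx$. Write $x=nf$ with $n\in \overline N$ and $f\in R$, and put $D:=XN$. Then $\overline D=\widehat D$ and
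$$f\overline Yf^{-1}=n^{-1}\overline Xn\leqslant \overline D.$$
So $fYf^{-1}$ is a subgroup of $\overline D\cap R=D$, and its closure is conjugate to $\overline X$ in $\widehat D$. Since $D$ is SCS, there is $d\in D$ with $dfYf^{-1}d^{-1}=X$. Write $d=sn'$ with $s\in X$ and $n'\in N$. The element $y:=n'f$ satisfies $yYy^{-1}=X$ and lies in $\overline Nx$.\hfill $\Box$

\begin{prop}\label{hereditary}
A hereditarily SCS group is hereditarily CS.
\end{prop}

{\it Proof.} It suffices to show that a hereditarily SCS group $R$ is CS. Let $g,h\in R$ and $xhx^{-1}=g$ with $x\in \widehat R$. A cyclic group has only finitely many generators. So there is a normal subgroup $N$ of finite index in $R$ such that no generator of $\langle g\rangle$ other than $g$ lies in $gN$. By Lemma~\ref{density}, there is $y\in R\cap \overline Nx$ such that $yhy^{-1}$ generates $\langle g\rangle$. As $yhy^{-1}\in gN$, we have $yhy^{-1}=g$.\hfill $\Box$

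\section{Polycyclic-by-free groups}

\subsection{Notations}

Let $G=P\rtimes F$ with $P$ virtually polycyclic. Consider the subgroups $P_0\rtimes F_0$, where $P_0$ is characteristic of finite index in $P$, and $F_0$ is a normal subgroup of finite index in $F$ acting trivially on $P/P_0$. They are normal in $G$, and every subgroup of finite index contains one of them. Hence $G$ is residually finite and $\widehat G=\widehat P\rtimes \widehat F$. Let $\pi:\widehat G\rightarrow \widehat F$ be the projection.

The second statement of the following lemma is due to Allenby and Gregorac~\cite{AG}.

\begin{lem}\label{fibre}
Let $H\leqslant G$ be finitely generated and put $L:=H\cap P$. Then $\overline H\cap \widehat P=\overline L$. Moreover, $G$ is LERF.
\end{lem}

{\it Proof.} The group $K:=\pi(H)$ is free, so $H=L\rtimes S$ for a subgroup $S$ which $\pi$ maps isomorphically onto $K$. Thus $\overline H=\overline L\,\overline S$. In the composition $\widehat K\rightarrow \overline S\rightarrow \widehat F$, the first map is surjective, and the composite is injective by (F2). Hence $\overline S\cap \widehat P=1$, which gives the first statement.

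Let $g\in \overline H\cap G$. By (F2), we have $\pi(g)=\pi(h)$ for some $h\in H$. Then $gh^{-1}\in \overline L\cap P$, and $\overline L\cap P=L$ by (P2). So $g\in H$.\hfill $\Box$

\subsection{Proof of Theorem~\ref{tool}}

1) Let $x\in \widehat G$ satisfy $x\overline H_2x^{-1}=\overline H_1$. Put $K_i:=\pi(H_i)$ and $L_i:=H_i\cap P$. We replace $H_2$ three times by a conjugate in $G$.

\medskip
{\it Step 1: the images in $F$.} We have $\pi(x)\overline K_2\pi(x)^{-1}=\overline K_1$. By (F1) and Lemma~\ref{density}, the element $\pi(x)$ lies in the closure of a right coset of $N_F(K_1)$. Since $K_1\neq 1$, this coset is a finite union of right cosets of $K_1$ by (F2). Hence $\pi(x)\in \overline K_1f$ for some $f\in F$. As $\pi(\overline H_1)=\overline K_1$, we can write
$$x=huf\qquad \text{with } h\in \overline H_1,\ u\in \widehat P.$$
After replacing $H_2$ by $fH_2f^{-1}$, we have
$$u\overline H_2u^{-1}=\overline H_1,\qquad u\in \widehat P.\eqno{(3.1)}$$
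Applying $\pi$ and (F2), we get $K_1=K_2=:K$.

\medskip
{\it Step 2: the intersections with $P$.} By (3.1) and Lemma~\ref{fibre}, we have $u\overline L_2u^{-1}=\overline L_1$. Put $N:=N_P(L_1)$. By (P1) and Lemma~\ref{density}, there is $p\in P$ with $pL_2p^{-1}=L_1$ and $u\in \overline Np$. We replace $H_2$ by $pH_2p^{-1}$ and $u$ by $up^{-1}$. Now (3.1) holds with $u\in \overline N$, and $L_1=L_2=:L$.

\medskip
{\it Step 3: the lifts of generators.} Let $k_1,\dots,k_r$ generate $K$. Choose $a_j\in H_1$ and $b_j\in H_2$ with $\pi(a_j)=\pi(b_j)=k_j$. Then
$$H_1=\langle L,a_1,\dots,a_r\rangle,\qquad H_2=\langle L,b_1,\dots,b_r\rangle .$$
By (3.1) and Lemma~\ref{fibre}, there are $\ell_j\in \overline L$ such that
$$\ell_j\,ub_ju^{-1}=a_j,\qquad j=1,\dots,r.\eqno{(3.2)}$$
Let $\beta_j$ denote the automorphism $z\mapsto b_jzb_j^{-1}$ of $\widehat P$, and put $c_j:=a_jb_j^{-1}\in P$. Since $N$ normalizes $L$, the sets
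$$\begin{array}{l}
X:=\{(n,m_1n,\dots,m_rn)\,|\, n\in N,\ m_1,\dots,m_r\in L\},\vspace*{1mm}\\
Y:=\{(n,\beta_1(n),\dots,\beta_r(n))\,|\, n\in N\}
\end{array}$$
are subgroups of the virtually polycyclic group $P^{r+1}$. The equations (3.2) say that
$$(1,c_1,\dots,c_r)=(u,\ell_1u,\dots,\ell_ru)\cdot (u,\beta_1(u),\dots,\beta_r(u))^{-1}.$$
So this element of $P^{r+1}$ lies in the closure of $XY$, and by (P2) it lies in $XY$. Comparing first coordinates, we obtain $n\in N$ and $m_j\in L$ with $m_jn\beta_j(n)^{-1}=c_j$. This means $m_j\,nb_jn^{-1}=a_j$ for all $j$. Therefore $nH_2n^{-1}=H_1$.

\medskip
2) By 1), the groups $\langle g_1\rangle$ and $\langle g_2\rangle$ are conjugate. They are infinite, so $g_2$ is conjugate to $g_1$ or to $g_1^{-1}$. In the second case, $\pi(g_1)$ is conjugate to its inverse in $\widehat F$, and hence in $F$ by (F1) and Proposition~\ref{hereditary}. This is impossible for a nontrivial element of a free group.\hfill $\Box$

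\begin{cor}
If the image $A$ of $F$ in $\Aut(P)$ is virtually polycyclic, then $P\rtimes F$ is SCS.
\end{cor}

{\it Proof.} By Theorem~\ref{tool}, we only have to consider two subgroups of $P$. If they are not conjugate in $P\rtimes F$, then they are not conjugate in its quotient $P\rtimes A$. This quotient is SCS by (P1).\hfill $\Box$

\section{From conjugacy to orbits}

Let $V$ be a finitely generated abelian group, written additively, and let $A\leqslant \Aut(V)$. Two elements, or two subgroups, of $V$ are {\it $A$-equivalent} if an element of $A$ carries one to the other.

\begin{defn}
{\rm Elements $v,w\in V$ are {\it locally $A$-equivalent} if for every $m\geqslant 1$ there is $a\in A$ with $av\equiv w \pmod{mV}$. Subgroups $L,L'\leqslant V$ are {\it locally $A$-equivalent} if for every $m\geqslant 1$ there is $a\in A$ with $aL+mV=L'+mV$.

We say that $A$ satisfies the {\it Hasse principle for vectors} (respectively, {\it for subgroups}) if any two locally $A$-equivalent elements (respectively, subgroups) of $V$ are $A$-equivalent.}
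\end{defn}

\begin{prop}\label{criterion}
Let $G=V\rtimes F$ and let $A$ be the image of $F$ in $\Aut(V)$. Then $G$ is LERF, and the following holds.
\begin{enumerate}
\item[{\rm 1)}] $G$ is CS if and only if $A$ satisfies the Hasse principle for vectors.
\item[{\rm 2)}] $G$ is SCS if and only if $A$ satisfies the Hasse principle for subgroups.
\end{enumerate}
\end{prop}

{\it Proof.} The group $G$ is LERF by Lemma~\ref{fibre}. For elements and subgroups of $V$, conjugacy in $G$ is $A$-equivalence. Every finite quotient of $G$ is a quotient of a finite group $(V/mV)\rtimes (F/F_0)$. So, for elements and subgroups of $V$, conjugacy in all finite quotients is local $A$-equivalence. Theorem~\ref{tool} takes care of all other pairs.\hfill $\Box$

\medskip

We denote the standard basis of $\Z^n$ by $e_1,\dots,e_n$. The {\it content} of a nonzero vector is the greatest common divisor of its coordinates; a vector of content~1 is {\it primitive}. Let $\Gamma_n(q)$ be the kernel of the map $\SL_n(\Z)\rightarrow \SL_n(\Z/q\Z)$. We write $\Gamma(q):=\Gamma_2(q)$, and $\Delta(q)$ for the subgroup generated by the unipotent elements of $\Gamma(q)$.

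\section{Proof of Theorem~\ref{cs_not_scs}}

Let $V:=\Z^3$ and $A:=\Gamma_3(5)$. Choose an epimorphism $\rho:F\rightarrow A$ and form $G:=V\rtimes F$. This group is LERF by Proposition~\ref{criterion}.

\medskip
{\it The group $G$ is hereditarily CS.} Let $G'$ have finite index in $G$. Put $V':=V\cap G'$ and $F':=\pi(G')$. Since $F'$ is free and $V$ is abelian, we have $G'\cong V'\rtimes F'$, where $F'$ acts through $A':=\rho(F')$. The group $A'$ has finite index in $\SL_3(\Z)$. By the congruence subgroup theorem~\cite{BLS,Men}, it contains $\Gamma_3(q)$ for some $q$. Two vectors which are locally $A'$-equivalent in $V'$ are so in $V$, and hence are $A'$-equivalent by Lemma~\ref{vectors}. By Proposition~\ref{criterion}, the group $G'$ is CS.

\medskip
{\it The group $G$ is not SCS.} Consider the primitive vector $v:=(2,5,0)$. Since $v\not\equiv \pm e_1 \pmod 5$, the subgroups $\langle v\rangle$ and $\langle e_1\rangle$ are not $A$-equivalent.

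Let $m$ be any multiple of $5$. Choose an integer $k\equiv 2\pmod 5$ coprime to $m$. The vector $w:=(k,m,0)$ is primitive and congruent to $v$ modulo $5$. By Lemma~\ref{primitive}, we have $w=av$ for some $a\in A$. As $k$ is invertible modulo $m$,
$$a\langle v\rangle+mV=\langle e_1\rangle+mV.$$
Thus $\langle v\rangle$ and $\langle e_1\rangle$ become conjugate in every finite quotient of $G$.\hfill $\Box$

\section{Proofs of Theorems~\ref{scs_not_cs} and~\ref{index_two}}

In this section, $\Gamma:=\Gamma(6)$ and $\Delta:=\Delta(6)$. The level $6$ has two properties that we need: the only units of $\Z/6\Z$ are $\pm 1$, and the modular curve of level $6$ has positive genus.

\begin{lem}\label{six}
The action of $\Gamma$ on $V=\Z^2$ satisfies the Hasse principle for subgroups.
\end{lem}

{\it Proof.} Let $L$ and $L'$ be locally $\Gamma$-equivalent. The groups $V/L$ and $V/L'$ have isomorphic reductions modulo every $m$, so they are isomorphic. In particular, $L$ and $L'$ have the same rank. There is nothing to prove in rank $0$. In rank $2$, we apply the definition with $m$ such that $mV\leqslant L\cap L'$.

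In rank $1$, we have $L=\langle cv\rangle$ and $L'=\langle cw\rangle$ with primitive $v,w$ and the same $c\geqslant 1$. Taking $m=6c$, we find $a\in \Gamma$ and $k\in \Z$ with $av\equiv kw\pmod 6$. Since $av$ is primitive, $k$ is a unit modulo $6$. Hence $v\equiv av\equiv \pm w\pmod 6$, and Lemma~\ref{primitive} applies.\hfill $\Box$

\begin{construction} {\bf (Twisting by a character).}
{\rm By Lemma~\ref{genus}, the group $\Gamma$ is free of finite rank and $\Gamma/\Delta\cong \Z^2$. We fix an epimorphism $\chi:\Gamma\rightarrow \{\pm 1\}$ which is trivial on $\Delta$, and an element $\gamma\in \Gamma$ with $\chi(\gamma)=-1$. Put
$$A:=\{\chi(g)\,g\,|\, g\in \Gamma\},\qquad B:=\ker \chi .$$
As $\Gamma$ does not contain the matrix $-1$, the group $A$ is isomorphic to $\Gamma$. So $A$ and $B$ are free subgroups of $\SL_2(\Z)$ of finite rank, and both contain $\Delta$. By Lemma~\ref{wohlfahrt},
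$$\text{\it for every $m\geqslant 1$ there is $\delta_m\in \Delta$ with $\delta_m\equiv \gamma\pmod m$.}\eqno{(6.1)}$$
By Lemma~\ref{cusp},
$$\text{\it if $g\in \Gamma$ and $ge_1=\pm \gamma e_1$, then $\chi(g)=-1$.}\eqno{(6.2)}$$
}
\end{construction}

The group $A$ is a non-congruence lift of a projective congruence group. Such lifts were studied by Kiming, Sch\"{u}tt and Verrill~\cite{KSV}.

\subsection{Proof of Theorem~\ref{scs_not_cs}}

Let $G:=\Z^2\rtimes A$. The matrix $-1$ preserves every subgroup of $\Z^2$. So, for subgroups, $A$-equivalence coincides with $\Gamma$-equivalence, and the same is true locally. By Lemma~\ref{six} and Proposition~\ref{criterion}, the group $G$ is SCS and LERF.

By (6.1), the element $-\gamma\delta_m^{-1}$ of $A$ is congruent to $-1$ modulo $m$. Hence $e_1$ and $-e_1$ are locally $A$-equivalent. Suppose that $\chi(g)\,ge_1=-e_1$ for some $g\in \Gamma$. Then Lemma~\ref{cusp} gives $ge_1=e_1$ and $g\in \Delta$. So $\chi(g)\,ge_1=e_1$, a contradiction. Thus $G$ is not CS.\hfill $\Box$

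\subsection{Proof of Theorem~\ref{index_two}}

{\it Subgroups.} The group $\Z^2\rtimes \Gamma$ is SCS by Lemma~\ref{six} and Proposition~\ref{criterion}. It contains $\Z^2\rtimes B$ with index $2$. The subgroups $\langle e_1\rangle$ and $\langle \gamma e_1\rangle$ are locally $B$-equivalent by (6.1), and they are not $B$-equivalent by (6.2). So $\Z^2\rtimes B$ is not SCS.

\medskip
{\it Overgroups.} We record the character $\chi$ in a finite normal subgroup; compare the passage from subgroups to overgroups of index $2$ in~\cite{Min2}. Let $E\cong (\Z/2\Z)^2$ have basis $\varepsilon_1,\varepsilon_2$. Let $g\in \Gamma$ act on $E$ trivially if $\chi(g)=1$, and by interchanging $\varepsilon_1$ and $\varepsilon_2$ otherwise. Put $\varepsilon:=\varepsilon_1+\varepsilon_2$ and
$$V:=\Z^2\oplus E,\qquad V':=\Z^2\oplus \langle \varepsilon\rangle .$$
Then $V'\rtimes \Gamma$ has index $2$ in $V\rtimes \Gamma$.

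The infinite cyclic subgroups $\langle e_1+\varepsilon_1\rangle$ and $\langle \gamma e_1+\varepsilon_1\rangle$ of $V$ are locally $\Gamma$-equivalent by (6.1). An element $g$ carrying the first to the second would satisfy $ge_1=\pm \gamma e_1$ and $g\varepsilon_1=\varepsilon_1$, contrary to (6.2). So $V\rtimes \Gamma$ is not SCS.

It remains to verify the Hasse principle for subgroups of $V'$. Let $L,L'\leqslant V'$ be locally $\Gamma$-equivalent. Then so are their projections to $\Z^2$. By Lemma~\ref{six}, we may assume that they have the same projection $\Lambda$.

If $\Lambda$ has rank $2$, we apply the definition with $m$ such that $mV'\leqslant L\cap L'$. If $\Lambda=0$, then $m=2$ gives $L=L'$. Finally, let $\Lambda=\langle v\rangle$, where $v$ has content $c$. Each of $L$ and $L'$ is one of the groups
$$\langle v\rangle,\qquad \langle v+\varepsilon\rangle,\qquad \langle v,\varepsilon\rangle .$$
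Modulo $2cV'$, only the first is contained in the image of $\Z^2$, and only the third contains $\varepsilon$. Both properties are invariant under $\Gamma$. Hence $L=L'$.\hfill $\Box$

\section{Proof of Theorem~\ref{unsolvable}}

We start with a fibre product, as in the construction of K.A.~Mihailova~\cite{Mih}. Then we add a unipotent group, which is large enough to hide the fibre product from single vectors but not from subgroups of rank~2.

\subsection{Construction of $G$}

Let $Q$ be a finitely presented group with unsolvable word problem. By Lemma~\ref{genus}, if $q$ is large enough, then there is an epimorphism $\varphi:\Gamma(q)\rightarrow Q$ which is trivial on $\Delta(q)$. We fix such $q\geqslant 3$ and $\varphi$, and now write $\Gamma:=\Gamma(q)$ and $\Delta:=\Delta(q)$. Put
$$\Pi:=\{(g_1,g_2)\in \Gamma\times \Gamma\,|\, \varphi(g_1)=\varphi(g_2)\}.$$
This group is generated by the pairs $(s,s)$, where $s$ runs over a basis of $\Gamma$, and the pairs $(1,r)$, where $r$ runs over a finite set that normally generates $\ker\varphi$.

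Let $V:=\Z^2\oplus \Z^2$, and let $A$ be the group of all maps
$$(v_1,v_2)\mapsto (g_1v_1,\ Mv_1+g_2v_2),\eqno{(7.1)}$$
where $(g_1,g_2)\in \Pi$ and $M$ is an integral $2\times 2$ matrix. It is an extension of $\Z^4$ by $\Pi$, so it is finitely generated. Choose an epimorphism $F\rightarrow A$ and put $G:=V\rtimes F$.

\begin{lem}
The group $G$ is LERF and CS.
\end{lem}

{\it Proof.} By Proposition~\ref{criterion}, we have to verify the Hasse principle for vectors. Let $(w_1,w_2)$ be locally $A$-equivalent to $(v_1,v_2)$. Then $w_1$ is locally $\Gamma$-equivalent to $v_1$. By Lemma~\ref{vectors}, we have $w_1=gv_1$ for some $g\in \Gamma$.

{\it Case 1.} Suppose that $v_1=0$. Then $w_1=0$, and $w_2$ is locally $\Gamma$-equivalent to $v_2$. So $w_2=g'v_2$ for some $g'\in \Gamma$, and we use the pair $(g',g')\in \Pi$.

{\it Case 2.} Suppose that $v_1\neq 0$ has content $c$. The vectors $Mv_1$ run over all of $c\Z^2$. Local equivalence modulo $c$ gives $g'\in \Gamma$ with $w_2\equiv g'v_2\pmod c$. By Lemma~\ref{wohlfahrt}, there is $\delta\in \Delta$ with $g\delta\equiv g'\pmod c$. Then $(g,g\delta)\in \Pi$, and $w_2-g\delta v_2=Mv_1$ for a suitable $M$. The corresponding map (7.1) carries $(v_1,v_2)$ to $(w_1,w_2)$.\hfill $\Box$

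\subsection{The subgroups}

For $\gamma\in \Gamma$, put
$$L_{\gamma}:=\langle (e_1,0),\,(0,\gamma e_1)\rangle\cong \Z^2 .$$

\begin{lem}\label{L_gamma}
All subgroups $L_\gamma$ are locally $A$-equivalent. The subgroups $L_{\gamma}$ and $L_{\gamma'}$ are $A$-equivalent if and only if $\varphi(\gamma)=\varphi(\gamma')$.
\end{lem}

{\it Proof.} Given $m$, choose $\delta\in \Delta$ with $\delta\equiv \gamma'\gamma^{-1}\pmod m$. The map (7.1) with $(g_1,g_2)=(1,\delta)$ and $M=0$ carries $L_\gamma+mV$ onto $L_{\gamma'}+mV$. If $\varphi(\gamma)=\varphi(\gamma')$, then $(1,\gamma'\gamma^{-1})\in \Pi$, and this pair carries $L_\gamma$ onto $L_{\gamma'}$.

Conversely, suppose that a map (7.1) carries $L_\gamma$ onto $L_{\gamma'}$. Projecting to the first summand of $V$, we get $g_1e_1=\pm e_1$. Intersecting with the second summand, which is $A$-invariant, we get $g_2\gamma e_1=\pm \gamma'e_1$. By Lemma~\ref{cusp}, both $g_1$ and $\gamma'^{-1}g_2\gamma$ lie in $\Delta$. Hence $\varphi(g_2)=\varphi(g_1)=1$ and $\varphi(\gamma)=\varphi(\gamma')$.\hfill $\Box$

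\medskip

Put $L:=L_1$. From a word in a basis of $\Gamma$ representing $\gamma$, one can compute the two generators of $L_\gamma$. By Lemma~\ref{L_gamma}, they generate a conjugate of $L$ exactly when $\varphi(\gamma)=1$. Since $Q$ has unsolvable word problem, this proves statement 1) of Theorem~\ref{unsolvable}. Since $Q$ is infinite, the same lemma proves statement 2).\hfill $\Box$

\section{Proof of Theorem~\ref{distinguished}}

1) Let $G:=\Z^3\rtimes \langle t\rangle$, where
$$te_1=e_1+e_2,\qquad te_2=e_2+e_3,\qquad te_3=e_3 .$$
This group is nilpotent, so it is SCS by (P1). Let $L\leqslant \Z^3$ be the kernel of the form $\lambda(x,y,z):=x+y+12z$. For every $k\in \Z$, we have $t^ke_1=\bigl(1,k,k(k-1)/2\bigr)$, and therefore
$$\lambda(t^ke_1)=(2k-1)(3k-1).$$
This is never zero, so $e_1$ lies in no conjugate of $L$.

Let $m=2^am'$ with $m'$ odd. Choose $k$ with $3k\equiv 1\pmod{2^a}$ and $2k\equiv 1\pmod{m'}$. Then $m$ divides $\lambda(t^ke_1)$. Since $\lambda(e_1)=1$, it follows that $t^ke_1\in L+m\Z^3$. Thus, in every finite quotient of $G$, the image of $e_1$ lies in a conjugate of the image of $L$. So $L$ is not conjugacy distinguished.

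\medskip
2) This is the case $n=4$ of Proposition~\ref{BS}.\hfill $\Box$

\section{Appendix A: Congruence subgroups}

The facts in this appendix are classical. We use freely that $\SL_n(\Z)$ maps onto $\SL_n(\Z/q\Z)$, and that it is transitive on primitive vectors if $n\geqslant 2$.

\begin{lem}\label{primitive}
Let $n\geqslant 2$. Two primitive vectors $v,w\in \Z^n$ which are congruent modulo $q$ are $\Gamma_n(q)$-equivalent.
\end{lem}

{\it Proof.} Since $\Gamma_n(q)$ is normal in $\SL_n(\Z)$, we may assume that $v=e_1$. Choose $g\in \SL_n(\Z)$ with $ge_1=w$. Modulo $q$, the matrix $g$ has the block form
$\left(\begin{smallmatrix} 1&\ast\\ 0&h\end{smallmatrix}\right)$ with $h\in \SL_{n-1}(\Z/q\Z)$. So there is $g'\in \SL_n(\Z)$ with $g'e_1=e_1$ and $g'\equiv g\pmod q$. The element $gg'^{-1}$ lies in $\Gamma_n(q)$ and carries $e_1$ to $w$.\hfill $\Box$

\begin{lem}\label{vectors}
Let $n\geqslant 2$. A subgroup $A\leqslant \SL_n(\Z)$ containing $\Gamma_n(q)$ satisfies the Hasse principle for vectors of $\Z^n$.
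\end{lem}

{\it Proof.} Locally $A$-equivalent vectors $v,w$ are divisible by the same integers. So either both are zero, or they have the same content $c$. In the second case, choose $a\in A$ with $av\equiv w\pmod{qc}$, and apply Lemma~\ref{primitive} to $av/c$ and $w/c$.\hfill $\Box$

\begin{lem}\label{cusp}
Let $q\geqslant 3$, let $g\in \Gamma(q)$, and let $v\in \Z^2$ be primitive. If $gv=\pm v$, then $gv=v$ and $g$ is unipotent. In particular, $g\in \Delta(q)$.
\end{lem}

{\it Proof.} We have $gv\equiv v\not\equiv -v\pmod q$. So $gv=v$, and both eigenvalues of $g$ are equal to $1$.\hfill $\Box$

\begin{lem}\label{genus}
For $q\geqslant 3$, the group $\Gamma(q)$ is free of finite rank, and $\Gamma(q)/\Delta(q)$ is the fundamental group of a closed orientable surface of genus
$$g(q)=1+\frac{q-6}{24\,q}\,|\SL_2(\Z/q\Z)|.$$
In particular, $g(6)=1$, and $\Gamma(q)/\Delta(q)$ maps onto any given finitely generated group when $q$ is large enough.
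\end{lem}

{\it Proof.} The group $\Gamma(q)$ acts freely on the upper half-plane, and the quotient is a closed surface of genus $g(q)$ with finitely many punctures~\cite[\S 1.6]{Shi}. By Lemma~\ref{cusp}, the stabilizers of the cusps consist of unipotent elements. Conversely, every unipotent element fixes a cusp. So dividing by $\Delta(q)$ amounts to filling in the punctures. Finally, the fundamental group of the closed surface maps onto a free group of rank $g(q)$.\hfill $\Box$

\medskip

The following lemma is due to Fricke and Wohlfahrt~\cite{Woh}.

\begin{lem}\label{wohlfahrt}
For every $m\geqslant 1$, the groups $\Delta(q)$ and $\Gamma(q)$ have the same image in $\SL_2(\Z/m\Z)$.
\end{lem}

{\it Proof.} Put $R:=\Z/m\Z$ and $I:=qR$. Let $x(s)$ and $y(s)$ be the upper and the lower unitriangular matrices with off-diagonal entry $s$. The image $E$ of $\Delta(q)$ is normal in $\SL_2(R)$ and contains $x(s)$ and $y(s)$ for all $s\in I$.

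Let $g=\left(\begin{smallmatrix} a&b\\ c&d\end{smallmatrix}\right)\in \SL_2(R)$ be congruent to $1$ modulo $I$. Conjugation by $x(s)$ replaces $a$ by $a+sc$, which is a unit for a suitable $s\in R$. So we may assume that $a$ is a unit. Then
$$g=y(c/a)\cdot \operatorname{diag}(a,a^{-1})\cdot x(b/a),$$
and hence the coset $gE$ depends only on $a$. The matrix $y(1)\,x(1-a)\,y(-1)$ lies in $E$, is congruent to $1$ modulo $I$, and has upper left entry $a$. Therefore $g\in E$.\hfill $\Box$

\section{Appendix B: Solvable Baumslag--Solitar groups}

Let $n\geqslant 2$ and $R:=\Z[1/n]$. The group $\BS(1,n)=R\rtimes \Z$ consists of the pairs $(r,k)$ with the product $(r,k)(r',k')=(r+n^kr',k+k')$. We claim no novelty for statements 2) and 3) below (compare~\cite{Mol}). We include their proofs so that all parts of both conjectures can be checked in one place.

\begin{prop}\label{BS}
Let $G:=\BS(1,n)$ with $n\geqslant 2$.
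\begin{enumerate}
\item[{\rm 1)}] All finitely generated subgroups of $G$ are conjugacy distinguished.
\item[{\rm 2)}] $G$ is SCS if and only if $n$ is prime.
\item[{\rm 3)}] $G$ is not LERF.
\end{enumerate}
\end{prop}

{\it Proof.} Consider the finite groups $(R/mR)\rtimes (\Z/d\Z)$, where $m,d\geqslant 1$ and $n^d-1\in mR$. Every finite quotient of $G$ is a quotient of one of them. They show that $G$ is residually finite and that each ideal of $R$ is closed in $G$. For $k\neq 0$, the conjugacy class of $(r,k)$ is
$$\{(r',k)\,|\, r'\in n^{j}r+(n^{|k|}-1)R\ \text{ for some } j\in \Z\}.$$
Taking $m=n^{|k|}-1$ and letting $d$ vary, we see that this class is closed. We claim:
$$\begin{array}{l}\text{\it If $g=(r,k)$ with $k\neq 0$, and $h\in G$ is conjugate in $\widehat G$ to $g^z$, where $z\in \widehat{\Z}$,}\\ \text{\it then $z\in \Z$, and $h$ is conjugate to $g^z$ in $G$.}\end{array}\eqno{(10.1)}$$
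Indeed, the second coordinate of $h$ equals $kz$. So $z\in \Z$, because $\widehat{\Z}/\Z$ is torsion-free. If $z=0$, then $h=1$. Otherwise, the conjugacy class of $g^z$ is closed.

Let $H\leqslant G$ be finitely generated, with image $k\Z$ in $\Z$. If $k\neq 0$, then $H\cap R$ is invariant under multiplication by $n^{\pm k}$, and so is an ideal. Hence there are three types:
\begin{enumerate}
\item[(a)] $H$ is a cyclic subgroup $\langle r\rangle$ of $R$;
\item[(b)] $H$ is generated by one element $(r,k)$ with $k>0$;
\item[(c)] $H$ has finite index, and in particular is not abelian.
\end{enumerate}

1) The union of the conjugates of $H$ is the ideal $rR$ for type (a), and a finite union of subgroups of finite index for type (c). For type (b), it is closed by (10.1).

2) Let $n$ be prime, and let $H_1,H_2$ have conjugate closures. They have the same image in $\Z$, and one of them is abelian only if the other is. So they have the same type. For type (a), the ideals $r_1R$ and $r_2R$ have the same closure and hence coincide. Then $r_2=\pm n^jr_1$ for some $j$, and $H_1,H_2$ are conjugate. For type (b), we apply (10.1) to the two generators; here $z=1$. For type (c), we pass to the quotient by the normal core of $H_1\cap H_2$.

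If $n$ is not prime, let $p$ be a prime divisor of $n$. The subgroups $\langle 1\rangle$ and $\langle p\rangle$ of $R$ are not conjugate. They have the same image in every finite quotient, since $p$ is a unit of $R$.

3) The distinct subgroups $\langle 1\rangle$ and $\langle n\rangle$ of $R$ have the same image in every finite quotient.\hfill $\Box$

\end{document}
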